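\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On torus manifolds without odd-degree cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{torus manifold} is a closed orientable $2n$-manifold on which an
$n$-torus acts effectively with a fixed point. Masuda and Panov proved that its
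integral cohomology vanishes in odd degrees exactly when the action is
\emph{locally standard} and the orbit space is \emph{face-acyclic}. We give a
short direct proof. Both conditions on the action are obtained by restricting
suitable equivariant classes to the fixed points. For the converse, we observe
that the Leray filtration of the orbit map forces the Poincar\'e pairing to
vanish in odd degrees. The description of the cohomology by the face ring, and
the criterion for it to be generated in degree two, are then deduced from Gysin
sequences.
\end{abstract}

\maketitle

\section{Introduction}

The integral cohomology ring of a non-singular complete toric variety is
generated in degree two and can be written down from the fan~\cite{Da}. Davis
and Januszkiewicz~\cite{DJ} found the same description for manifolds with a
locally standard torus action over a simple polytope. Both classes belong to
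the much larger class of \emph{torus manifolds}~\cite{HM}, for which nothing is
assumed about the orbit space. Masuda and Panov~\cite{MP} determined how far
the toric picture extends by proving the following two theorems. Here $M$ is a
torus manifold of dimension $2n$, $Q=M/T$ is its orbit space, and coefficients
are integers.

\begin{maintheorem}\label{main1}
$H^{odd}(M)=0$ if and only if $M$ is locally standard and every face of $Q$,
including $Q$ itself, is acyclic.
\end{maintheorem}

\begin{maintheorem}\label{main2}
The ring $H^*(M)$ is generated by $H^2(M)$ if and only if $M$ is locally
standard and $Q$ is a homology polytope.
\end{maintheorem}

They also identified the equivariant cohomology of these manifolds with the
face ring of $Q$. In~\cite{MP} local standardness comes from Smith theory.
Theorem~\ref{main2} is proved by comparing $M$ with a model space, using the
Cohen--Macaulay and Gorenstein properties of face rings, and
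Theorem~\ref{main1} is reduced to it by blow-ups. See
also~\cite[\S7.4]{BP}.

A second approach is based on the Atiyah--Bredon exact sequence~\cite{Br74};
see Goertsches and T\"oben~\cite{GT} and Franz~\cite{Fr}. For real coefficients
and connected isotropy groups, Franz derives Theorem~\ref{main1} from the
theory of syzygies in equivariant cohomology, and shows that torsion-freeness
of $H^*_T(M)$ is a further equivalent condition. Ayzenberg and Masuda~\cite{AM}
deduce the acyclicity of faces over $\Z$, once the isotropy groups are known to
be connected, from the integral form of that sequence~\cite{FP}. In the
opposite direction, Ayzenberg~\cite{Ay} computes the spectral sequence of the
orbit type filtration by means of a duality between sheaves and cosheaves on
the face poset.

The purpose of this note is to prove both theorems without any of this
machinery. We use the injectivity of the restriction map
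$r\colon H^*_T(M)\to H^*_T(M^T)$, which is the integral form of Franz's
condition and a standard consequence of $H^{odd}(M)=0$. Theorem~\ref{main1}
then comes down to three observations.
\begin{enumerate}
\item If $G\subseteq T$ is a subtorus or has prime order, then each component
of $M^G$ supports a non-zero equivariant class. So it contains a $T$-fixed
point, and this implies local standardness.
\item A non-zero class of positive degree on a face of $Q$ gives a non-zero
element of $\ker r$. So the faces are acyclic.
\item If the faces are acyclic, then a class of degree $2j+1$ on $M$ has Leray
filtration at least $j+1$. A product of two odd classes of complementary
degrees has filtration at least $n+1>\dim Q$, so it is zero. By Poincar\'e
duality there are no odd classes.
\end{enumerate}
The argument involves no induction on $\dim M$, and it does not require the
ring $H^*_T(M)$ to be computed first.

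Some of the ingredients have clear antecedents. The classes in (2) appear in
the computations of equivariant cohomology for locally standard actions
in~\cite{AMPZ,Yu,XZ,We}. We only need them to be non-zero, which is seen on a
single stratum. The vanishing on one side of the diagonal behind (3) is the
dimension count that also appears in~\cite{Ay}, and the idea of combining
one-sided vanishing with duality is familiar from toric geometry,
cf.~\cite[\S12]{Da}. The use of the cup product in (3), and the class that
replaces Smith theory in (1), appear to be new in this setting. To compute
$H^*_T(M)$ afterwards we follow the stratification method of Atiyah and
Bott~\cite{AB}, applied to toric varieties in~\cite{BDP}.

Section~\ref{sec:prelim} lists the textbook results that we assume.
Section~\ref{sec:local} deals with local standardness, and the proof of
Theorem~\ref{main1} is completed in Section~\ref{sec:odd}
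(Theorem~\ref{thm:odd}). The cohomology rings are computed in
Section~\ref{sec:ring}, and Theorem~\ref{main2} is deduced in
Section~\ref{sec:two} (Theorem~\ref{thm:two}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is an $n$-dimensional torus and $M$ is a \emph{torus manifold}:
a closed connected orientable smooth $2n$-manifold with an effective smooth
$T$-action such that $M^T\ne\varnothing$. We write $T_x$ for the isotropy group
and $\cT_xM$ for the tangent space at $x$. Coefficients are integers unless
indicated. The equivariant cohomology of a $T$-space $X$ is the
$H^*(BT)$-algebra $H^*_T(X)=H^*(ET\times_TX)$, and
\[
  r\colon H^*_T(M)\to H^*_T(M^T)
\]
is the restriction map. Besides Poincar\'e duality, the Leray--Hirsch theorem
and the Thom isomorphism, we use the following classical facts.

\smallskip
\noindent\emph{The slice theorem} \cite[Ch.~VI]{Br72}. A small invariant
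tubular neighbourhood of the orbit $Tx$ is determined, up to equivariant
diffeomorphism, by $T_x$ and its representation $\cT_xM$. For a closed subgroup
$G\subseteq T$, each component $N$ of $M^G$ is a closed $T$-invariant
submanifold with $\cT_xN=(\cT_xM)^G$, and the $G$-representations $\cT_xM$,
$x\in N$, are all isomorphic. A subgroup of $T$ that fixes $y\in N$ and acts
trivially on $\cT_yN$ fixes $N$ pointwise.

In particular, the representation $\cT_yM$ at a point $y\in M^T$ is faithful.
Having real dimension $2n$, it is the standard representation $\C^n$ for a
suitable identification $T=(S^1)^n$.

\smallskip
\noindent\emph{The localisation theorem} \cite[Ch.~III]{Hs}. Every element of
$\ker r$ is annihilated by a non-zero element of $H^*(BT)$.

\smallskip
\noindent\emph{The Leray spectral sequence} \cite[Ch.~IV]{Br97}. Let
$\pi\colon M\to Q$ be a continuous map to a compact Hausdorff space, let $\kk$
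be a field, and put $\cH^q=R^q\pi_*\kk$. This sheaf has stalks
$H^q(\pi^{-1}(x);\kk)$, and its formation commutes with restriction to
subspaces of $Q$. There is a filtration
$H^*(M;\kk)=L^0\supseteq L^1\supseteq\cdots$ by graded subspaces, reaching zero
in each degree, such that
\begin{gather}
  (L^p/L^{p+1})^{p+q}\ \text{ is a subquotient of }\ H^p(Q;\cH^q),
  \label{eq:graded}\\
  L^p\cdot L^{p'}\subseteq L^{p+p'}.\label{eq:mult}
\end{gather}

The next lemma is well known, cf.~\cite[Lemma~2.1]{MP}.

\begin{lemma}\label{lem:free}
Suppose that $H^{odd}(M)=0$. Then $H^*(M)$ is free abelian, the map
$H^*_T(M)\to H^*(M)$ is onto, and any homogeneous lift of a basis of $H^*(M)$
is an $H^*(BT)$-basis of $H^*_T(M)$. Moreover, $r$ is injective.
\end{lemma}

\begin{proof}
By Poincar\'e duality and universal coefficients, $H^k(M)$ and $H^{2n-k+1}(M)$
have isomorphic torsion subgroups. One of the two degrees is odd, so there is
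no torsion. The Serre spectral sequence of $ET\times_TM\to BT$ lies in even
degrees, so $H^*_T(M)\to H^*(M)$ is onto and the Leray--Hirsch theorem applies.
A free $H^*(BT)$-module has no torsion, so $\ker r=0$ by localisation.
\end{proof}

\section{Locally standard actions and their faces}\label{sec:local}

\subsection{Local standardness}

The manifold $M$ is \emph{locally standard} if each orbit has an invariant
neighbourhood which, for some identification $T=(S^1)^n$, is equivariantly
diffeomorphic to an invariant open subset of $\C^n$.

\begin{lemma}\label{lem:fixed}
Suppose that $r$ is injective, and let $G\subseteq T$ be a subtorus or a
subgroup of prime order. Then every component $N$ of $M^G$ contains a
$T$-fixed point.
\end{lemma}

\begin{proof}
Let $\nu$ be the normal bundle of $N$, identified with an invariant tubular
neighbourhood. The complex bundle $\nu\otimes\C$ has an equivariant Thom class.
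Restrict it along $\nu\subseteq\nu\otimes\C$ to
\[
  H^*_T(\nu,\nu\setminus N)\cong H^*_T(M,M\setminus N),
\]
and let $\theta\in H^*_T(M)$ be the image of the resulting class. Then $\theta$
vanishes on $M\setminus N$, and its restriction to $N$ is the equivariant Euler
class of $\nu\otimes\C$.

For $x\in N$, the image of $\theta$ in $H^*_G(x)=H^*(BG)$ is therefore the
product of the weights of $G$ on $\nu_x\otimes\C$. These are non-zero elements
of $H^2(BG)$, because $\nu_x^G=0$. The ring $H^*(BG)$ is either a polynomial
ring over $\Z$ or $\Z[u]/(\ell u)$ with $\ell$ prime, so the product is
non-zero. Hence $\theta\ne0$, and so $r(\theta)\ne0$. Since $\theta$ vanishes
off $N$, some fixed point lies in $N$.
\end{proof}

\begin{remark}
Passing to $\nu\otimes\C$ avoids the question of whether $\nu$ is orientable
when $G$ has order two.
\end{remark}

\begin{proposition}\label{prop:standard}
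If $r$ is injective, then $M$ is locally standard.
\end{proposition}

\begin{proof}
As in~\cite[Theorem~4.1]{MP}, we compare an arbitrary point $x$ with a fixed
point. Let $G\subseteq T_x$ be a subtorus or a subgroup of prime order, and let
$N$ be the component of $M^G$ through $x$. Choose $y\in N^T$ by
Lemma~\ref{lem:fixed}, and identify $\cT_yM$ with the standard representation
$\C^n$. Let $I$ be the set of coordinates on which $G$ acts non-trivially. The
coordinate subtorus $T^I=(S^1)^I$ contains $G$ and acts trivially on
$\cT_yN=\{z\colon z_i=0\text{ for }i\in I\}$, so it fixes $N$. Thus
\begin{equation}\label{eq:sandwich}
  G\subseteq T^I\subseteq T_x.
\end{equation}

In particular, every subgroup of prime order in $T_x$ lies in the identity
component of $T_x$. Since $T_x$ is the product of a torus and a finite group,
it must be a torus. We may therefore take $G=T_x$, and
\eqref{eq:sandwich} becomes $T_x=T^I$. Moreover $\cT_xM\cong\cT_yM=\C^n$ as
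representations of $T^I$. So $x$ has the same isotropy group and tangent
representation as the point of $\C^n$ with $z_i=0$ for $i\in I$ and $z_i=1$ for
$i\notin I$. The slice theorem completes the proof.
\end{proof}

\subsection{Faces and Thom classes}

Let $M$ be locally standard, with orbit map $\pi\colon M\to Q$. We recall the
structure that is read off from the standard charts.

The \emph{characteristic submanifolds} $M_1,\dots,M_m$ are the codimension-two
components of fixed sets of circle subgroups. Near any point, those passing
through it are distinct coordinate hyperplanes. The space $Q$ is a compact
$n$-manifold with corners, with \emph{facets} $Q_i=\pi(M_i)$. A \emph{face} is
a component of an intersection $Q_I=\bigcap_{i\in I}Q_i$, where
$Q_\varnothing=Q$. One calls $Q$ \emph{face-acyclic} if each face has the
integral homology of a point, and a \emph{homology polytope} if, in addition,
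each non-empty $Q_I$ is connected.

For a face $F$ put $I(F)=\{i\colon F\subseteq Q_i\}$, so that
$|I(F)|=\codim F$. Let $F^\circ$ be $F$ with all smaller faces removed. The
sets $F^\circ$ partition $Q$. Topologically $F$ is a compact manifold with
boundary and $F^\circ$ is its interior, so $F^\circ\hookrightarrow F$ is a
homotopy equivalence. Put $M_F=\pi^{-1}(F)$ and $M_F^\circ=\pi^{-1}(F^\circ)$.
All points of $M_F^\circ$ have the same isotropy group $T_F$, the direct
product of the circles fixing the $M_i$ with $i\in I(F)$. The map
$M_F^\circ\to F^\circ$ is a principal bundle for the torus $T/T_F$, whose
dimension is $\dim F$.

Choose an isomorphism $a_i$ from $S^1$ onto the circle fixing $M_i$, and regard
it also as an element of $H_2(BT)$. It makes the normal bundle $\nu_i$ of $M_i$
a complex line bundle, with $S^1$ acting by scalar multiplication. The normal
bundle of $M_F$ is the sum of the $\nu_i$, $i\in I(F)$, so it is oriented and
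there is a Gysin map
\[
  g_F\colon H^*_T(M_F)\to H_T^{*+2\codim F}(M).
\]
The \emph{Thom class} of $F$ is $\tau_F=g_F(1)$. We write $\tau_i=\tau_{Q_i}$
and $\tau^I=\prod_{i\in I}\tau_i$. Since $\tau_i$ restricts on $M_i$ to the
equivariant Euler class of $\nu_i$, we have
\begin{equation}\label{eq:gysin}
  g_F(b)|_{M_F}=b\cdot\tau^{I(F)}|_{M_F},\qquad
  g_F(b)|_{M\setminus M_F}=0.
\end{equation}

\begin{lemma}\label{lem:stratum}
Pull-back along $ET\times_TM_F^\circ\to F$ makes $H^*_T(M_F^\circ)$ a
polynomial algebra over $H^*(F)$ on the restrictions of the classes $\tau_i$,
$i\in I(F)$.
\end{lemma}

\begin{proof}
Write $T=T_F\times T'$. On $M_F^\circ$ the first factor acts trivially and the
second freely, so $ET\times_TM_F^\circ\simeq BT_F\times F$. The cohomology of
this space is $H^*(F)[t_i\colon i\in I(F)]$, where $(t_i)$ is the basis of
$H^2(BT_F)$ dual to $(a_i)$. The weight of $T_F$ on $\nu_i$ is $t_i$, so
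$\tau_i$ restricts to $t_i+c_i$ for some $c_i\in H^2(F)$. These elements are
again polynomial generators.
\end{proof}

\section{Orbit spaces of torus manifolds without odd-degree cohomology}
\label{sec:odd}

\subsection{Acyclicity of faces}

\begin{proposition}\label{prop:acyclic}
If $M$ is locally standard and $r$ is injective, then $Q$ is face-acyclic.
\end{proposition}

\begin{proof}
Let $F$ be a face, let $c\in H^j(F)$ with $j>0$, and let $b\in H^j_T(M_F)$ be
the pull-back of $c$. The restriction of $b$ to a fixed point $y\in M_F$ is
pulled back from the point $\pi(y)$, so it is zero. By~\eqref{eq:gysin},
$g_F(b)$ vanishes at every fixed point of $M$. Hence $g_F(b)=0$.

Restricting this equation to $M_F^\circ$ gives $c\cdot\tau^{I(F)}=0$ in the
polynomial algebra of Lemma~\ref{lem:stratum}. Therefore $c=0$. As $F$ is a
compact connected manifold with boundary, it is acyclic by the universal
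coefficient theorem.
\end{proof}

\subsection{Vanishing in odd degrees}

Fix a field $\kk$, and let $\cH^q$ and $L^p$ be the Leray sheaves and the Leray
filtration of the orbit map $\pi$.

\begin{lemma}\label{lem:vanish}
If $M$ is locally standard and $Q$ is face-acyclic, then $H^p(Q;\cH^q)=0$
unless $q\le p\le n$.
\end{lemma}

\begin{proof}
Let $F$ be a face of dimension $d$. Over $F^\circ$ the map $\pi$ is a principal
bundle for a $d$-torus. This group is connected, so $\cH^q|_{F^\circ}$ is the
constant sheaf with stalk $A=H^q((S^1)^d;\kk)$. The $d$-manifold $F^\circ$ is
acyclic, hence orientable, and its cohomology with compact supports is
\[
  H^p_c(F^\circ;\cH^q)\cong H_{d-p}(F^\circ;A).
\]
This is zero unless $p=d$ and $q\le d$. In particular, it is zero for every
face unless $q\le p\le n$. Let $Q^{(d)}$ be the union of the faces of dimension
at most $d$. The lemma now follows from the exact sequences
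\[
  \bigoplus_{\dim F=d}H^p_c(F^\circ;\cH^q)\to H^p(Q^{(d)};\cH^q)\to
  H^p(Q^{(d-1)};\cH^q),\qquad d=0,\dots,n.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:even}
If $M$ is locally standard and $Q$ is face-acyclic, then $H^{odd}(M)=0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:graded} and Lemma~\ref{lem:vanish}, the quotient $L^p/L^{p+1}$ is
zero in degrees greater than $2p$, and is zero in all degrees if $p>n$. Hence
\[
  H^{2j+1}(M;\kk)\subseteq L^{j+1}\quad\text{for all }j\ge0,
  \qquad L^{n+1}=0.
\]
For $0\le j<n$, it follows from~\eqref{eq:mult} that
\[
  H^{2j+1}(M;\kk)\cdot H^{2n-2j-1}(M;\kk)\subseteq L^{j+1}\cdot L^{n-j}
  \subseteq L^{n+1}=0.
\]
This pairing is non-degenerate by Poincar\'e duality, so $H^{odd}(M;\kk)=0$.

Now take $\kk=\Z/\ell$. The group $H^{odd}(M)\otimes\Z/\ell$ embeds in
$H^{odd}(M;\Z/\ell)$, so it vanishes for every prime $\ell$. Since $H^{odd}(M)$
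is finitely generated, it is zero.
\end{proof}

\begin{theorem}\label{thm:odd}
For a torus manifold $M$ the following are equivalent:
\begin{itemize}
\item[(a)] $H^{odd}(M)=0$;
\item[(b)] $r\colon H^*_T(M)\to H^*_T(M^T)$ is injective;
\item[(c)] $M$ is locally standard and $Q$ is face-acyclic.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:free} gives (a)$\Rightarrow$(b),
Propositions~\ref{prop:standard} and~\ref{prop:acyclic} give
(b)$\Rightarrow$(c), and Proposition~\ref{prop:even} gives
(c)$\Rightarrow$(a).
\end{proof}

\section{Face rings and equivariant cohomology}\label{sec:ring}

In this section $M$ satisfies the equivalent conditions of
Theorem~\ref{thm:odd}.

\subsection{The face ring}

If two faces $G$ and $H$ meet, let $G\vee H$ be the smallest face containing
both. It is the component of $Q_{I(G)\cap I(H)}$ containing $G\cup H$. Each
component $E$ of $G\cap H$ is a face, and
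\begin{equation}\label{eq:index}
  I(G\vee H)=I(G)\cap I(H),\qquad I(E)=I(G)\cup I(H).
\end{equation}

\begin{definition}[\cite{St,MP}]
The \emph{face ring} $\Z[Q]$ is the commutative ring with a generator $v_F$ of
degree $2\codim F$ for each face $F$, and with relations $v_Q=1$ and
\begin{equation}\label{eq:relation}
  v_Gv_H=v_{G\vee H}\sum_Ev_E.
\end{equation}
Here $E$ runs over the components of $G\cap H$, and the right-hand side means
zero if $G\cap H=\varnothing$.
\end{definition}

Put $v_i=v_{Q_i}$ and $v^I=\prod_{i\in I}v_i$. For $i\notin I(F)$, relation
\eqref{eq:relation} says that $v_iv_F$ is the sum of the $v_E$ over the
components $E$ of $Q_i\cap F$. By induction on $|I|$,
\begin{equation}\label{eq:product}
  v^I=\sum_{I(F)=I}v_F.
\end{equation}
Call a product $v_F\mu$ \emph{reduced} if $\mu$ is a monomial, possibly $1$, in
the $v_i$ with $i\in I(F)$.

\begin{lemma}\label{lem:span}
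The reduced products span $\Z[Q]$ as an abelian group.
\end{lemma}

\begin{proof}
Let $E$ be a component of $G\cap H$, and put $J=I(G)\cap I(H)$. The only
component of $Q_J$ that meets $E$ is $G\vee H$, so $v^Jv_E=v_{G\vee H}v_E$
by~\eqref{eq:product}. Thus $v_Gv_H=\sum_Ev_Ev^J$. In view
of~\eqref{eq:index}, the span of the reduced products is closed under
multiplication. It also contains every $v_F$, including $v_Q=1$.
\end{proof}

\subsection{The cohomology rings}

\begin{theorem}\label{thm:ring}
The assignment $v_F\mapsto\tau_F$ defines a ring isomorphism
$\varphi\colon\Z[Q]\to H^*_T(M)$, and the reduced products form a $\Z$-basis
of $\Z[Q]$.
\end{theorem}

\begin{proof}
By~\eqref{eq:gysin}, the restriction of $\tau_F$ to a fixed point $y$ equals
that of $\tau^{I(F)}$ if $y\in M_F$, and is zero otherwise. Together
with~\eqref{eq:index}, this shows that the Thom classes
satisfy~\eqref{eq:relation} at each fixed point. Since $r$ is injective,
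$\varphi$ is well defined. By Lemma~\ref{lem:span}, it remains to show that the
images of the reduced products form a basis of $H^*_T(M)$.

List the faces as $F_1,\dots,F_s$ in order of non-decreasing codimension. The
sets $U_j=M^\circ_{F_1}\cup\dots\cup M^\circ_{F_j}$ are open, with
$U_0=\varnothing$ and $U_s=M$. For $F=F_j$, the closed submanifold
$M_F^\circ=M_F\cap U_j$ of $U_j$ has the Gysin sequence
\[
  \cdots\to H_T^{*-2\codim F}(M_F^\circ)\to H^*_T(U_j)\to H^*_T(U_{j-1})
  \to\cdots.
\]
As $F$ is acyclic, Lemma~\ref{lem:stratum} shows that the monomials in the
$\tau_i$, $i\in I(F)$, form a basis of $H^*_T(M_F^\circ)$. The first map takes
them to the restrictions to $U_j$ of the classes $\varphi(v_F\mu)$ with
$v_F\mu$ reduced. By induction on $j$, all three terms vanish in odd degrees,
the sequence is short exact, and the reduced products belonging to
$F_1,\dots,F_j$ give a basis of $H^*_T(U_j)$. The case $j=s$ is the assertion.
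\end{proof}

\begin{corollary}
The ring $H^*(M)$ is the quotient of $\Z[Q]$ by the ideal generated by the
elements $\sum_{i=1}^m\langle t,a_i\rangle v_i$ with $t\in H^2(BT)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:free}, $H^*(M)$ is the quotient of $H^*_T(M)$ by the ideal
generated by $H^2(BT)$. At a fixed point $y$, the classes $\tau_i$ with
$y\in M_i$ restrict to the basis of $H^2(BT)$ dual to the corresponding $a_i$,
and the other $\tau_i$ restrict to zero. Since $r$ is injective,
$t=\sum_i\langle t,a_i\rangle\tau_i$ in $H^2_T(M)$.
\end{proof}

\section{Cohomology generated in degree two}\label{sec:two}

\begin{theorem}\label{thm:two}
For a torus manifold $M$, the ring $H^*(M)$ is generated by $H^2(M)$ if and
only if $M$ is locally standard and $Q$ is a homology polytope.
\end{theorem}

\begin{proof}
Either side implies the conditions of Theorem~\ref{thm:odd}, so we assume them.
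If $H^*_T(M)$ is generated in degree two, so is its quotient $H^*(M)$.
Conversely, if $H^*(M)$ is generated in degree two, then the subring generated
by $H^2_T(M)$ contains $H^*(BT)$ and maps onto $H^*(M)$, so it is all of
$H^*_T(M)$ by Lemma~\ref{lem:free}. By Theorem~\ref{thm:ring}, we must
therefore show that $v_1,\dots,v_m$ generate $\Z[Q]$ if and only if every
non-empty $Q_I$ is connected.

If these intersections are connected, then $v_F=v^{I(F)}$ for every face $F$
by~\eqref{eq:product}, so the $v_i$ generate.

Suppose instead that $F\ne F'$ are faces with $I(F)=I(F')$. A monomial in the
$v_i$ involving exactly the indices in a set $J$ has the form
\[
  v^J\mu=\sum_{I(E)=J}v_E\mu,
\]
and each term on the right is reduced. Hence, when a polynomial in the $v_i$ is
expanded in the basis of reduced products, $v_F$ and $v_{F'}$ have the same
coefficient. So $v_F$ is not such a polynomial.
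\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser.~A \textbf{308} (1983),
523--615.

\bibitem{Ay} A.~Ayzenberg, \emph{Homology of torus spaces with acyclic proper
faces of the orbit space}, arXiv:1405.4672. See also \emph{Locally standard
torus actions and sheaves over Buchsbaum posets}, arXiv:1501.04768.

\bibitem{AM} A.~Ayzenberg and M.~Masuda, \emph{Orbit spaces of equivariantly
formal torus actions of complexity one}, arXiv:1912.11696.

\bibitem{AMPZ} A.~Ayzenberg, M.~Masuda, S.~Park and H.~Zeng, \emph{Cohomology
of toric origami manifolds with acyclic proper faces}, J. Symplectic Geom.
\textbf{15} (2017), 645--685.

\bibitem{BDP} E.~Bifet, C.~De Concini and C.~Procesi, \emph{Cohomology of
regular embeddings}, Adv. Math. \textbf{82} (1990), 1--34.

\bibitem{Br72} G.~E. Bredon, \emph{Introduction to Compact Transformation
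Groups}, Academic Press, 1972.

\bibitem{Br74} G.~E. Bredon, \emph{The free part of a torus action and related
numerical equalities}, Duke Math. J. \textbf{41} (1974), 843--854.

\bibitem{Br97} G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Grad. Texts in Math.
170, Springer, 1997.

\bibitem{BP} V.~M. Buchstaber and T.~E. Panov, \emph{Toric Topology}, Math.
Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{Da} V.~I. Danilov, \emph{The geometry of toric varieties}, Russian
Math. Surveys \textbf{33} (1978), no.~2, 97--154.

\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter
orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{Fr} M.~Franz, \emph{A quotient criterion for syzygies in equivariant
cohomology}, Transform. Groups \textbf{22} (2017), 933--965; arXiv:1205.4462.

\bibitem{FP} M.~Franz and V.~Puppe, \emph{Exact cohomology sequences with
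integral coefficients for torus actions}, Transform. Groups \textbf{12} (2007),
65--76.

\bibitem{GT} O.~Goertsches and D.~T\"oben, \emph{Torus actions whose
equivariant cohomology is Cohen--Macaulay}, J. Topol. \textbf{3} (2010),
819--846; arXiv:0912.0637.

\bibitem{HM} A.~Hattori and M.~Masuda, \emph{Theory of multi-fans}, Osaka J.
Math. \textbf{40} (2003), 1--68.

\bibitem{Hs} W.-Y. Hsiang, \emph{Cohomology Theory of Topological
Transformation Groups}, Springer, 1975.

\bibitem{MP} M.~Masuda and T.~Panov, \emph{On the cohomology of torus
manifolds}, Osaka J. Math. \textbf{43} (2006), 711--746; arXiv:math/0306100.

\bibitem{St} R.~P. Stanley, \emph{$f$-vectors and $h$-vectors of simplicial
posets}, J. Pure Appl. Algebra \textbf{71} (1991), 319--331.

\bibitem{We} Y.~Wei, \emph{Equivariant cohomology rings and their
$H^*(BT^n;\Z)$-module structures of locally standard $T^n$-manifolds},
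arXiv:2611.38778.

\bibitem{XZ} Y.~Xiong and H.~Zeng, \emph{Equivariant cohomology ring of open
torus manifolds with locally standard actions}, arXiv:2305.03964.

\bibitem{Yu} L.~Yu, \emph{A generalization of moment-angle manifolds with
non-contractible orbit spaces}, arXiv:2011.10366.

\end{thebibliography}

\end{document}
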